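\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\e{\varepsilon}

\title[Coexistence of blow-up rates for critical NLS]
{Coexistence of log--log and conformal blow-up for the mass critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B44}

\begin{document}
\begin{abstract}
For the mass critical nonlinear Schr\"odinger equation in dimensions one and two, we construct smooth solutions which blow up simultaneously at $K+L$ prescribed points, with the log--log rate at $K$ of them and the conformal rate at the other $L$. Every mass larger than $K+L$ times the ground state mass is attained. The result follows from a gluing theorem for given log--log solutions and explicit conformal solutions. Along the way, we prove that log--log solutions with Gevrey data stay smooth away from their singular point, up to the blow-up time.
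\end{abstract}
\maketitle

\section{Introduction}
This article deals with the focusing equation
\begin{equation}\label{nls}
i\partial_tu+\Delta u+|u|^{\frac4d}u=0,\qquad x\in\R^d,\quad d\in\{1,2\}.
\end{equation}
It is locally well-posed in $H^1$, and higher Sobolev regularity persists on the whole interval of existence (see \cite{Caz}). Solutions preserve the mass and the energy
\[
M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac{d}{2d+4}\int|u|^{2+\frac4d}.
\]
Denote by $Q$ the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+\frac4d}$. No blow-up occurs if $M(u)<M(Q)$ \cite{W83}. At the mass $M(Q)$, the pseudo-conformal symmetry provides the solutions
\begin{equation}\label{def:S}
S(t,x)=\Big(\frac{\omega}{|t|}\Big)^{\frac d2}Q\Big(\frac{\omega(x-y)}{|t|}\Big)e^{i\frac{|x-y|^2}{4t}-i\frac{\omega^2}t+i\theta},\qquad t<0,
\end{equation}
where $\omega>0$, $\theta\in\R$ and $y\in\R^d$. They blow up at the point $y$ with the \emph{conformal rate} $\|\nabla S(t)\|_{L^2}\sim\omega\|\nabla Q\|_{L^2}|t|^{-1}$.

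Here are the earlier results closest to our subject. The blow-up time is always translated to $t=0$.
\begin{description}
\item[Log--log blow-up \cite{MR03,MR04,MR05a,MR05b,MR06}]
There is $\alpha^*>0$ such that any $H^1$ solution $w$ with $E(w)<0$ and $M(w)<M(Q)+\alpha^*$ blows up in finite time, with
\begin{equation}\label{loglog}
\|\nabla w(t)\|_{L^2}\sim\|\nabla Q\|_{L^2}\sqrt{\frac{\log|\log|t||}{2\pi|t|}}\quad\mbox{as }t\uparrow0.
\end{equation}
Furthermore, there are $\lambda(t)\sim\|\nabla Q\|_{L^2}/\|\nabla w(t)\|_{L^2}$, $\gamma(t)\in\R$, $x(t)\to x_0\in\R^d$ and $w^*\in L^2\setminus H^1$ such that
\begin{equation}\label{profile}
w(t)-\frac{e^{i\gamma(t)}}{\lambda(t)^{d/2}}Q\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\to w^*\quad\mbox{in }L^2.
\end{equation}
For $d=2$, this relies on a spectral property whose proof in \cite{FMR} is numerically assisted. See also \cite{Per,Ra}.
\item[Boundedness off the singular point \cite{HR}]
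The same solutions satisfy
\begin{equation}\label{HR}
\limsup_{t\uparrow0}\|w(t)\|_{H^1(|x-x_0|>r)}<\infty\quad\mbox{for every }r>0.
\end{equation}
\item[Conformal blow-up with a profile \cite{BW,KS,MRS,MN}]
There are solutions with $u(t)-S(t)\to u^*$ for suitable profiles $u^*$ which are flat at $y$ \cite{BW}, and for a non-flat profile when $d=1$ \cite{MN}. The Bourgain--Wang solutions studied in \cite{MRS} are unstable.
\item[Several conformal points \cite{Me90,RSZ}]
Conformal blow-up can take place at any finite set of points, without a residual profile \cite{Me90} or with a flat one \cite{RSZ}.
\item[Several log--log points \cite{PR,Fan}]
The log--log analysis can be localized in space \cite{PR}, and there are solutions which follow the log--log law at any prescribed finite number of points \cite{Fan}.
\end{description}

The conjectural picture proposed in \cite{MR05b} for large data is that a blow-up solution concentrates at finitely many points and converges elsewhere. This raises the question of whether the dynamics at the different points are independent. In the multi-point examples above, all points obey the same law. To our knowledge, it was not known whether the log--log law and the conformal law can occur in one solution at the same time.

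The difficulty is that the two regimes are built by opposite methods. Log--log solutions are obtained forwards in time, from monotonicity formulas. Conformal solutions are obtained backwards from the singular time, and they are sensitive to the radiation coming from the other points.

We show that every combination of the two laws occurs.

\begin{theorem}\label{th1}
Let $K,L\ge0$ with $K+L\geq1$, let $x_1,\dots,x_K,y_1,\dots,y_L$ be distinct points of $\R^d$, let $\omega_1,\dots,\omega_L>0$ and let $M>(K+L)M(Q)$. There exist $t_0<0$ and a solution $u\in\mathcal C([t_0,0),H^\infty(\R^d))$ of \eqref{nls} with mass $M$ such that, for all small $r>0$,
\begin{align}
&\lim_{t\uparrow0}\sqrt{\frac{2\pi|t|}{\log|\log|t||}}\,\|\nabla u(t)\|_{L^2(B(x_k,r))}=\|\nabla Q\|_{L^2},&&1\le k\le K,\label{th1a}\\
&\lim_{t\uparrow0}|t|\,\|\nabla u(t)\|_{L^2(B(y_l,r))}=\omega_l\|\nabla Q\|_{L^2},&&1\le l\le L.\label{th1b}
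\end{align}
Moreover, there is $u^*\in L^2$ such that $u(t)\to u^*$ in every $H^m$ outside any neighborhood of these points, and in the sense of measures
\begin{equation}\label{th1c}
|u(t)|^2\rightharpoonup M(Q)\Big(\sum_k\delta_{x_k}+\sum_l\delta_{y_l}\Big)+|u^*|^2 .
\end{equation}
\end{theorem}

We derive Theorem~\ref{th1} from two more precise statements. Call a sequence $(A_n)_{n\ge0}$ \emph{moderate} if $A_n\le\exp((n+2)^a)$ for some $a\ge1$ and all $n$. Let $\A(\Omega)$ be the set of functions $g$ for which $(\|g\|_{H^n(\Omega)})_n$ is moderate. It contains all the Sobolev--Gevrey classes.

A solution $w\in\mathcal C([-T,0),H^\infty)$ of \eqref{nls} is called \emph{admissible at $x_0$} if $w(-T)\in\A(\R^d)$, if \eqref{HR} holds, and if
\begin{equation}\label{upper}
\|\nabla w(t)\|_{L^2}^2\lesssim\frac{\log|\log|t||}{|t|}\quad\mbox{as }t\uparrow0.
\end{equation}
No restriction is placed on the mass. By \eqref{loglog} and \eqref{HR}, every log--log solution recalled above with data in $\A(\R^d)$ is admissible.

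\begin{theorem}\label{th2}
Let $w$ be admissible at $x_0$ and let $r>0$. Then the sequence
\[
\sup_{-T\le t<0}\|w(t)\|_{H^n(|x-x_0|>r)}
\]
is finite and moderate. In particular, $w(t)$ converges in every $H^n(|x-x_0|>r)$ as $t\uparrow0$, and its limit $w^*$ belongs to $\A(|x-x_0|>r)$.
\end{theorem}

\begin{theorem}\label{th3}
Let $x_1,\dots,x_K,y_1,\dots,y_L$ be distinct. Let $w_k$ be admissible at $x_k$, with limit $w_k^*$, and let $S_l$ be given by \eqref{def:S} with parameters $(\omega_l,\theta_l,y_l)$. Let $u^*$ be a function such that
\begin{itemize}
\item $u^*\in\A(\{\min_k|x-x_k|>r\})$ for every $r>0$,
\item $u^*=w_k^*$ near $x_k$ and $u^*=0$ near $y_l$, for all $k$ and $l$.
\end{itemize}
Then there exist $t_0<0$, $r>0$ and a solution $u\in\mathcal C([t_0,0),H^\infty)$ of \eqref{nls} such that, for all $m,N\geq0$,
\begin{equation}\label{th3a}
\sum_k\|u(t)-w_k(t)\|_{H^m(B(x_k,r))}+\sum_l\|u(t)-S_l(t)\|_{H^m(B(y_l,r))}=O(|t|^N),
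\end{equation}
and $u(t)\to u^*$ in every $H^m$ outside any neighborhood of the points $x_k,y_l$.
\end{theorem}

\begin{remark}
Theorem~\ref{th3} adds to \cite{Fan} even when $L=0$. The solution at each point is prescribed in advance, to infinite order, and so is the profile in the rest of the space. The proofs of Theorems~\ref{th2} and~\ref{th3} use only the definition of an admissible solution, and nothing else from the log--log analysis.
\end{remark}

\begin{remark}
Near the mass $M(Q)$, a solution which blows up at least at the conformal rate has its profile in $H^1$ \cite{MR05b}. Our solutions with $K=L=1$ show that this fails at every mass above $2M(Q)$: one has $\|\nabla u(t)\|_{L^2}\sim C|t|^{-1}$, while $u^*\notin H^1$.
\end{remark}

\begin{remark}
We assume $d\le2$ because we need a polynomial nonlinearity. We do not treat profiles which are non-flat at the conformal points, as in \cite{MN}, nor the colliding bubbles of \cite{MaR}.
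\end{remark}

\subsection*{Sketch of the proof}
The whole construction goes backwards from $t=0$, including at the log--log points. Write $\ell=\log(1/|t|)$. Around a log--log solution $w$, we use nothing better than the Gronwall lemma. This costs a factor
\[
\exp\Big(C\int^t\|w\|_{L^\infty}^{4/d}\Big)\le e^{C\ell\log\ell}.
\]
This bound exceeds every power of $|t|^{-1}$, so an approximate solution of finite order is not enough. However, an error of size $\exp(-\ell^{1+\delta})$ is acceptable for any $\delta>0$. Such an accuracy follows from bounds $A_n|t|^n$ with $(A_n)$ moderate, by optimizing in $n$.

This is the role of Theorem~\ref{th2}, proved in Section~\ref{S3}. We first show that $\|w(t)\|_{H^n}\le A_n|t|^{-3n/5}$. The point is that the Gronwall factor in the $H^n$ estimate does not depend on $n$. It is therefore harmless when $n\gg\log\ell$, and the smaller values of $n$ follow by interpolation. Next, each localization away from $x_0$ costs one derivative and gains one integration in time, which is a net gain. The scheme of a global Sobolev bound followed by repeated localizations comes from \cite{RS09}; see also \cite{HR}.

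In Section~\ref{S4}, we solve \eqref{nls} backwards from a smooth datum equal to $u^*$ away from the points $x_k$. This outer solution agrees with $w_k$ on an annulus around $x_k$, and with $0$ near $y_l$, up to errors of the required size. All the pieces can then be joined by cut-off functions. The use of a regular solution which is flat at the conformal points is due to Bourgain and Wang \cite{BW}.

Around $S_l$, the Gronwall lemma would cost $e^{C/|t|}$, which is too much. In Section~\ref{S5}, we reduce this loss to a power of $|t|^{-1}$. We use a localized, linear version of the energy--virial functional of \cite{RS11}, written in the original variables as in \cite[Section~5]{MN}; localized functionals of this type appear in \cite{MaR,RSZ}. It controls $\|\e\|_{L^2}+|t|\|\nabla\e\|_{L^2}$. In this norm, the log--log bubbles act as slowly varying potentials, since their width is much larger than $|t|$. A fixed point argument ends the proof in Section~\ref{S6}.

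\subsection*{Notation}
Let $p=1+\frac4d\in\{3,5\}$, $f(u)=|u|^{p-1}u$, and
\[
f'(u)h=\tfrac{p+1}2|u|^{p-1}h+\tfrac{p-1}2|u|^{p-3}u^2\bar h .
\]
This real-linear operator is symmetric for $\langle g,h\rangle=\Re\int g\bar h$, and $|f'(u)h|\le p|u|^{p-1}|h|$. Norms of $f'(u)$ are those of its two coefficients. We set $\|g\|_{H^n(\Omega)}^2=\sum_{|\alpha|\le n}\|\partial^\alpha g\|_{L^2(\Omega)}^2$ and $H^\infty=\bigcap_nH^n$. We write $\ell=\ell(t)=\log(1/|t|)$, always for $|t|\le e^{-10}$.

Constants $C$, $c$ and those implied by $\lesssim$ depend neither on time nor on the order of differentiation. The symbol $A_n$ stands for a nondecreasing moderate sequence with $A_n\geq1$, which may change from line to line. Products of two moderate sequences are moderate, and so is $(A_{kn}^{kn})_n$ for fixed $k$.

Convolving an indicator function with a rescaled Gevrey mollifier gives, for $0<r<r'$, a function $\chi_{r,r'}:\R^d\to[0,1]$ with
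\begin{equation}\label{cutoff}
\chi_{r,r'}=0\mbox{ on }\{|x|\le r\},\quad\chi_{r,r'}=1\mbox{ on }\{|x|\ge r'\},\quad|\partial^\alpha\chi_{r,r'}|\le\frac{A_{|\alpha|}}{(r'-r)^{|\alpha|}} .
\end{equation}

A function $g(t,x)$ is \emph{polynomially bounded} if $\|g(t)\|_{H^m}\le|t|^{-C_m}$ for all $m$. It is \emph{negligible on $\Omega$} if there is $\delta>0$ such that
\[
\|g(t)\|_{H^m(\Omega)}\le C_m\exp(-\ell^{1+\delta})\quad\mbox{for all }m.
\]
Here $\Omega$ is a ball, an annulus, the exterior of a ball or, by default, $\R^d$. The product of a negligible function and a polynomially bounded one is negligible.

\section{Linearization around a conformal bubble}

\subsection{The linearized operator}
For $g=g_1+ig_2$, set
\[
\mathcal Lg=-\Delta g+g-f'(Q)g=L_+g_1+iL_-g_2,
\]
where $L_+=-\Delta+1-pQ^{p-1}$ and $L_-=-\Delta+1-Q^{p-1}$. Let $\Lambda=\frac d2+z\cdot\nabla$, and let $\rho$ be the radial $H^1$ solution of $L_+\rho=|z|^2Q$. The functions $Q$, $\rho$ and their derivatives decay exponentially, and (see \cite{W85})
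\begin{equation}\label{null}
\begin{gathered}
L_-Q=0,\qquad L_+\Lambda Q=-2Q,\qquad L_-(|z|^2Q)=-4\Lambda Q,\\
L_+\partial_jQ=0,\qquad L_-(z_jQ)=-2\partial_jQ.
\end{gathered}
\end{equation}
Let $P(g)\in\R^{2d+4}$ be the vector of the scalar products $\langle g,\phi\rangle$ for
\begin{equation}\label{list}
\phi\in\{i\rho,\ |z|^2Q,\ i\Lambda Q,\ Q\}\cup\{z_jQ,\ i\partial_jQ:\ 1\le j\le d\}.
\end{equation}
We have $\langle-i\mathcal Lg,\phi\rangle=\langle g,\mathcal L(i\phi)\rangle$. By \eqref{null}, the map $\phi\mapsto\mathcal L(i\phi)$ acts, up to constant factors, by
\[
i\rho\mapsto|z|^2Q\mapsto i\Lambda Q\mapsto Q\mapsto0,\qquad z_jQ\mapsto i\partial_jQ\mapsto0.
\]
Hence there is a constant matrix $\mathbf N$ with
\begin{equation}\label{nilp}
P(-i\mathcal Lg)=\mathbf NP(g),\qquad\mathbf N^4=0.
\end{equation}
The next inequality is classical; see \cite{W85}, together with \cite{Kw} for $d=2$, and also \cite{RS11}.

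\begin{lemma}\label{le:W}
There is $c>0$ such that $\langle\mathcal Lg,g\rangle\ge c\|g\|_{H^1}^2-c^{-1}|P(g)|^2$ for all $g\in H^1$.
\end{lemma}

\subsection{The conformal frame}
For $t<0$, define the unitary operator on $L^2$
\[
(T_l(t)g)(x)=\Big(\frac{\omega_l}{|t|}\Big)^{\frac d2}g\Big(\frac{\omega_l(x-y_l)}{|t|}\Big)e^{i\frac{|x-y_l|^2}{4t}-i\frac{\omega_l^2}t+i\theta_l},
\]
so that $S_l=T_lQ$. Let $J_l=\frac12(x-y_l)+it\nabla$. Direct differentiation gives, for $g=g(t,z)$,
\begin{equation}\label{frame}
\begin{gathered}
J_lT_lg=-i\omega_lT_l\nabla g,\qquad f'(S_l)T_lg=\frac{\omega_l^2}{t^2}T_l\big(f'(Q)g\big),\\
\big(i\partial_t+\Delta+f'(S_l)\big)T_lg=T_l\Big(i\partial_tg-\frac{\omega_l^2}{t^2}\mathcal Lg\Big).
\end{gathered}
\end{equation}

\section{Regularity of admissible solutions}\label{S3}

\subsection{Growth of the Sobolev norms}
Let $X_n(u)=\max_{|\alpha|=n}\|\partial^\alpha u\|_{L^2}$. We need product estimates with an explicit dependence on $n$. They are proved in Appendix~\ref{app}.

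\begin{lemma}\label{le:prod}
Let $u\in H^\infty$. For $|\alpha|=n\ge1$ and $R>0$,
\begin{multline}\label{prod1}
\|\partial^\alpha f(u)-f'(u)\partial^\alpha u\|_{L^2}\\
\le C^n\|u\|_{L^\infty}^{p-2}\|\nabla u\|_{L^{2d}}\big(R^{n-\frac12}\|u\|_{L^2}+R^{-\frac12}X_n(u)\big).
\end{multline}
For $n\ge0$,
\begin{equation}\label{prod2}
\|f(u)\|_{H^n}\le C^{n+1}\|u\|_{L^\infty}^{p-1}\|u\|_{H^{n+1}}.
\end{equation}
\end{lemma}

\begin{lemma}\label{le:gr}
Let $I$ be a compact interval with endpoints $t_1$ and $t$, and let $u\in\mathcal C(I,H^\infty)$ solve \eqref{nls}. Set
\[
\sigma_0=\int_I\|u\|_{L^\infty}^{p-1},\qquad\sigma_1=\int_I\|u\|_{L^\infty}^{p-2}\|\nabla u\|_{L^{2d}}.
\]
Then, for all $n\ge1$,
\[
\|u(t)\|_{H^n}\le C^{n^2}e^{p\sigma_0}\big(\|u(t_1)\|_{H^n}+(1+\sigma_1)^{2n}\|u\|_{L^2}\big).
\]
In particular, if $u(t_1)\in\A(\R^d)$, then $(\sup_I\|u\|_{H^n})_n$ is moderate.
\end{lemma}

\begin{proof}
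By time reversal, we may assume $t_1<t$. The Duhamel formula and \eqref{prod1} give, for $t'\in I$,
\begin{multline*}
X_n(u(t'))\le X_n(u(t_1))+C^n\sigma_1R^{n-\frac12}\|u\|_{L^2}\\
+\int_{t_1}^{t'}\Big(p\|u\|_{L^\infty}^{p-1}+C^nR^{-\frac12}\|u\|_{L^\infty}^{p-2}\|\nabla u\|_{L^{2d}}\Big)X_n(u).
\end{multline*}
Take $R^{\frac12}=C^n(1+\sigma_1)$. The Gronwall lemma yields
\[
X_n(u(t))\le e^{p\sigma_0+1}\big(X_n(u(t_1))+R^n\|u\|_{L^2}\big).
\]
We conclude with $\|u\|_{H^n}\le C^n(\|u\|_{L^2}+X_n(u))$.
\end{proof}

By Lemma~\ref{le:gr}, an admissible solution stays admissible when $T$ is decreased, and it suffices to prove Theorem~\ref{th2} for small $T$. We assume $T\le e^{-10}$.

\begin{lemma}\label{le:glob}
Let $w$ be admissible. For $-T\le t<0$ and $n\ge0$,
\begin{gather}
\int_{-T}^t\|w\|_{L^\infty}^{p-1}\lesssim\ell\log\ell,\label{glob1}\\
\|w(t)\|_{H^n}\le A_n|t|^{-\frac{3n}5},\label{glob2}\\
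\|w(t)\|_{L^\infty}\lesssim|t|^{-\frac{3d}{10}},\qquad\|\nabla w(t)\|_{L^\infty}\lesssim|t|^{-\frac35-\frac{3d}{10}}.\label{glob3}
\end{gather}
\end{lemma}

\begin{proof}
On $I_j=[-2^{-j},-2^{-j-1}]\cap[-T,0)$, the bound \eqref{upper} reads $\|\nabla w\|_{L^2}\lesssim\nu_j$, where $\nu_j=(2^j\log j)^{1/2}$. Split $I_j$ into $O(\log j)$ intervals $I=[t',t'']$ of length at most $\nu_j^{-2}$. For each of them,
\[
\tilde w(s,z)=\nu_j^{-\frac d2}w(t'+\nu_j^{-2}s,\nu_j^{-1}z)
\]
solves \eqref{nls} on an interval of length at most $1$, where it is bounded in $H^1$ uniformly in $j$ and $I$.

It follows that $\|\tilde w\|_{L^4_sW^{1,2d}_z}\lesssim1$. This is clear for $d=1$. For $d=2$, it follows from the Strichartz estimates \cite{Caz} and $\|f(\tilde w)\|_{W^{1,4/3}}\lesssim\|\tilde w\|_{L^8}^2\|\tilde w\|_{H^1}\lesssim1$. Since $W^{1,2d}\subset L^\infty$ and $p-1\le4$, scaling back gives
\[
\int_I\|w\|_{L^\infty}^{p-1}\lesssim1,\qquad\int_I\|w\|_{L^\infty}^{p-2}\|\nabla w\|_{L^{2d}}\lesssim\nu_j^{\frac12}.
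\]
We sum over $I$ and over the $j$ with $2^j\le|t|^{-1}$. The quantities of Lemma~\ref{le:gr} on $[-T,t]$ then satisfy
\[
p\sigma_0\le C_0\ell\log\ell,\qquad(1+\sigma_1)^2\lesssim|t|^{-\frac12}(\log\ell)^{\frac52}\lesssim|t|^{-\frac8{15}}.
\]
This proves \eqref{glob1}.

Let $n_0=n_0(t)=\lceil30C_0\log\ell\rceil$. If $n\ge n_0$, then $e^{p\sigma_0}\le|t|^{-n/30}$, and Lemma~\ref{le:gr} gives
\[
\|w(t)\|_{H^n}\le A_n|t|^{-\frac{17n}{30}}.
\]
If $1\le n<n_0$, we interpolate between $L^2$ and $H^{n_0}$:
\[
\|w(t)\|_{H^n}\le C^n\|w\|_{L^2}^{1-\frac n{n_0}}\|w(t)\|_{H^{n_0}}^{\frac n{n_0}}\le C^{n+1}A_{n_0}|t|^{-\frac{17n}{30}}.
\]
As $(A_n)$ is moderate, $A_{n_0}\le\exp((C\log\ell)^a)\lesssim|t|^{-1/30}$. Thus \eqref{glob2} holds in both cases. Finally, \eqref{glob3} follows from \eqref{glob2} with $n=3$, the conservation of mass and the Gagliardo--Nirenberg inequalities.
\end{proof}

\subsection{Estimates away from the singular point}

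\begin{proof}[Proof of Theorem~\ref{th2}]
Assume $x_0=0$ and fix $r>0$. We prove the bounds on $\{|x|>2r\}$. Apply the inequality $\|g\|_{L^\infty}\lesssim\|g\|_{H^1}^{47/48}\|g\|_{H^2}^{1/48}$ to $g=\chi_{r/2,r}w(t)$. By \eqref{HR}, \eqref{glob2} and $p-1\le4$,
\begin{equation}\label{locinf}
\|w(t)\|_{L^\infty(|x|>r)}^{p-1}\lesssim|t|^{-\frac1{10}}.
\end{equation}
Fix $m\ge1$. For $0\le j\le3m$, set
\[
r_j=r+\frac{jr}{3m},\qquad Y_j(t)=\|w(t)\|_{H^{4m-j}(|x|>r_j)}.
\]
For $j<3m$, let $r'$ be the midpoint of $[r_j,r_{j+1}]$, and let $\tilde\chi=\chi_{r_j,r'}$ and $\chi=\chi_{r',r_{j+1}}$. Thus $\tilde\chi=1$ on the support of $\chi$. For $|\alpha|\le4m-j-1$, the equation and one integration by parts give
\[
\frac d{dt}\|\chi\partial^\alpha w\|_{L^2}^2\le\|\chi\partial^\alpha w\|_{L^2}\Big(4\|\nabla\chi\cdot\nabla\partial^\alpha w\|_{L^2}+2\|\partial^\alpha f(\tilde\chi w)\|_{L^2}\Big).
\]
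By \eqref{cutoff}, \eqref{prod2}, \eqref{locinf} and the Leibniz rule, the last parenthesis is at most $A_m|t|^{-1/10}Y_j(t)$, where $(A_m)$ is moderate and independent of $j$ and $\alpha$. We integrate, sum over $\alpha$ and use $w(-T)\in\A(\R^d)$. This gives
\begin{equation}\label{iter}
Y_{j+1}(t)\le A_m\Big(1+\int_{-T}^t|\tau|^{-\frac1{10}}Y_j(\tau)\,d\tau\Big).
\end{equation}
By \eqref{glob2}, $Y_0(t)\le A_m|t|^{-12m/5}$. Moreover, for every $b\ge0$,
\[
\int_{-T}^t|\tau|^{-\frac1{10}-b}d\tau\le|t|^{-(b-\frac45)_+}\int_{-1}^0|\tau|^{-\frac9{10}}d\tau=10\,|t|^{-(b-\frac45)_+}.
\]
By induction, \eqref{iter} yields $Y_j(t)\le(11A_m)^{j+1}|t|^{-\frac45(3m-j)}$. For $j=3m$, we obtain
\[
\|w(t)\|_{H^m(|x|>2r)}\le(11A_m)^{3m+1},
\]
which is a moderate sequence. By the equation, $\partial_tw$ is then bounded in every $H^m(|x|>2r)$. The convergence of $w(t)$ follows.
\end{proof}

\section{Approximate blow-up solution}\label{S4}

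From now on, the assumptions of Theorem~\ref{th3} are in force. Fix $r>0$ such that the balls $B(x_k,4r)$ and $B(y_l,4r)$ are pairwise disjoint, $u^*=w_k^*$ on $B(x_k,4r)$ and $u^*=0$ on $B(y_l,4r)$.

\subsection{Solutions with the same final value}

\begin{lemma}\label{le:flat}
Let $\Omega$ be a ball or a bounded annulus. Let $u_1,u_2$ be smooth solutions of \eqref{nls} on $[t_1,0)\times\Omega$ with $\|u_i(t)\|_{W^{n,\infty}(\Omega)}\le A_n$ for all $t$ and $n$. If $u_1(t)-u_2(t)\to0$ pointwise on $\Omega$ as $t\uparrow0$, then $u_1-u_2$ is negligible on $\Omega$.
\end{lemma}

\begin{proof}
Let $D_n(t)=\|u_1(t)-u_2(t)\|_{W^{n,\infty}(\Omega)}$. At each point of $\Omega$,
\[
(u_1-u_2)(t)=-i\int_t^0\big(\Delta(u_1-u_2)+f(u_1)-f(u_2)\big).
\]
Since $f$ is a polynomial, this gives $D_n(t)\le A_n\int_t^0D_{n+2}$. We iterate $n$ times, starting from $D_m$, and find
\[
D_m(t)\le2A_{m+2n}^{n+1}|t|^n\le\exp\big((m+2n+2)^a\big)|t|^n,
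\]
with $a\geq1$ independent of $m$ and $n$. Choose $n=\lfloor\ell^{1/a}/3\rfloor$. For $|t|$ small depending on $m$, we have $m+2n+2\le\ell^{1/a}$. Hence
\[
D_m(t)\le e^{-(n-1)\ell}\le\exp\big(-\ell^{1+\frac1{2a}}\big).\qedhere
\]
\end{proof}

\subsection{Definition of the approximate solution}
The function
\[
v^*=u^*\prod_k\chi_{r/2,r}(\cdot-x_k)
\]
belongs to $\A(\R^d)$. Let $v\in\mathcal C([t_1,0],H^\infty)$ be the solution of \eqref{nls} with $v(0)=v^*$, where $t_1<0$ is small enough for $v$ and all the $w_k$ to be defined. By Lemma~\ref{le:gr}, $\|v(t)\|_{H^n}\le A_n$ on $[t_1,0]$.

Theorem~\ref{th2} and the Sobolev embedding allow us to apply Lemma~\ref{le:flat} to the pairs $(w_k,v)$ and $(v,0)$. We obtain that
\begin{gather}
w_k-v\ \mbox{ is negligible on }\{r<|x-x_k|<4r\},\label{match1}\\
v\ \mbox{ is negligible on }B(y_l,4r).\label{match2}
\end{gather}
With $\zeta_k=1-\chi_{2r,3r}(\cdot-x_k)$, define
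\[
V=v+\sum_k\zeta_k(w_k-v),\qquad U=V+\sum_lS_l .
\]
By \eqref{glob2} and \eqref{def:S}, the functions $V$, $S_l$ and $U$ are polynomially bounded.

\subsection{Equation of the approximate solution}
Set
\[
\mathcal E=i\partial_tU+\Delta U+f(U),\qquad\mathcal W=f'(U)-\sum_lf'(S_l).
\]

\begin{proposition}\label{pr:app}
The function $\mathcal E$ is negligible, and $U-S_l$ is negligible on $B(y_l,r)$ for each $l$. Moreover,
\begin{equation}\label{Wbound}
\|\mathcal W(t)\|_{L^\infty}+|t|\,\|\nabla\mathcal W(t)\|_{L^\infty}\lesssim\beta(t):=\frac1{|t|}+\sum_k\|w_k(t)\|_{L^\infty}^{p-1}.
\end{equation}
\end{proposition}

\begin{proof}
Outside the annuli $\{2r\le|x-x_k|\le3r\}$, the function $V$ coincides locally with one of the exact solutions $v$, $w_k$. Near these annuli, $V-v$ is negligible by \eqref{match1}. So is $\partial_t(V-v)$, by the equations of $w_k$ and $v$. Hence $i\partial_tV+\Delta V+f(V)$ is negligible.

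Outside $B(y_l,r)$, the function $S_l$ is $O(e^{-c/|t|})$ in every $H^m$, so it is negligible there. On $B(y_l,r)$, the function $V=v$ is negligible by \eqref{match2}, and so are the $S_{l'}$ with $l'\ne l$. This proves the claim on $U-S_l$. It also shows that a monomial in $V,S_1,\dots,S_L$ and their conjugates is negligible as soon as it involves two different functions of this list. Therefore
\[
f(U)-f(V)-\sum_lf(S_l)\qquad\mbox{and}\qquad\mathcal W-f'(V)
\]
are negligible. As each $S_l$ solves \eqref{nls}, $\mathcal E$ is negligible.

Finally, $\|f'(V)\|_{L^\infty}\lesssim1+\sum_k\|w_k\|_{L^\infty}^{p-1}$. By \eqref{glob3} and $(p-1)d=4$,
\[
|t|\,\|\nabla f'(V)\|_{L^\infty}\lesssim|t|\,\|V\|_{L^\infty}^{p-2}\|\nabla V\|_{L^\infty}\lesssim|t|^{1-\frac65-\frac35}=|t|^{-\frac45}.
\]
This gives \eqref{Wbound}.
\end{proof}

\section{Energy estimates for the linearized equation}\label{S5}

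Consider the equation
\begin{equation}\label{lin}
\partial_t\e=i\Delta\e+if'(U)\e .
\end{equation}
On compact subintervals of $[t_1,0)$, it is a bounded perturbation of the free equation in every $H^m$. Denote by $\mathcal U(t,\tau)$ its real-linear propagator, which maps $\e(\tau)$ to $\e(t)$.

\begin{proposition}\label{pr:lin}
There is $t_2\in[t_1,0)$ such that, for $m\ge1$ and $t_2\le t\le\tau<0$,
\[
\|\mathcal U(t,\tau)\|_{H^m\to H^m}\le\exp\big(C_m\ell(\tau)\log\ell(\tau)\big).
\]
\end{proposition}

We first introduce the functionals. Let $\mathbf b\in\mathcal C_c^\infty(\R^d,\R^d)$, and let $q$ be a smooth positive function which is constant outside a compact set. We choose them so that
\begin{equation}\label{bq}
\mathbf b(x)=\tfrac12(x-y_l)\quad\mbox{and}\quad q(x)=\omega_l^2\quad\mbox{on }B(y_l,2r),\qquad1\le l\le L.
\end{equation}
Set $J=\mathbf b+it\nabla$, and define the symmetric bilinear forms
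\begin{align*}
\mathcal H(\e,\eta)&=\langle J\e,J\eta\rangle+\langle q\e,\eta\rangle,\\
\mathcal H_l(\e,\eta)&=\langle J_l\e,J_l\eta\rangle+\omega_l^2\langle\e,\eta\rangle,\\
\mathcal P_l(\e,\eta)&=t^2\langle f'(S_l)\e,\eta\rangle .
\end{align*}
We write $\mathcal H(\e)=\mathcal H(\e,\e)$, and similarly for the other forms. By \eqref{frame},
\begin{equation}\label{forms}
\mathcal H_l(T_lg,T_lh)=\omega_l^2\big(\langle\nabla g,\nabla h\rangle+\langle g,h\rangle\big),\qquad\mathcal P_l(T_lg,T_lh)=\omega_l^2\langle f'(Q)g,h\rangle .
\end{equation}
Let $\|\e\|_t^2=\|\e\|_{L^2}^2+t^2\|\nabla\e\|_{L^2}^2$. Since $\mathbf b$, $q$, $q^{-1}$ and $t^2f'(S_l)$ are bounded,
\begin{equation}\label{equiv}
\mathcal H(\e)\gtrsim\|\e\|_t^2,\qquad|\mathcal H(\e,\eta)|+|\mathcal P_l(\e,\eta)|\lesssim\|\e\|_t\|\eta\|_t .
\end{equation}
Finally, with $g_l=T_l^{-1}\e$, set
\[
\mathcal F=\mathcal H(\e)-\sum_l\mathcal P_l(\e),\qquad\Pi=\sum_l\sum_{j=0}^3|t|^{-2j}|\mathbf N^jP(g_l)|^2 .
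\]

\begin{lemma}\label{le:coer}
There are $c,C_1>0$ such that, for $|t|$ small and $\e\in H^1$, the quantity $\mathcal G=\mathcal F+C_1\Pi$ satisfies
\[
c\big(\|\e\|_t^2+\Pi\big)\le\mathcal G\lesssim|t|^{-6}\|\e\|_t^2 .
\]
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{equiv} and the unitarity of $T_l$.

Take smooth real functions $\eta_0,\dots,\eta_L$ with $\sum_{l=0}^L\eta_l^2=1$ such that, for $l\ge1$, $\eta_l$ equals $1$ on $B(y_l,r)$ and is supported in $B(y_l,2r)$. As $\sum\eta_l\nabla\eta_l=0$,
\begin{equation}\label{IMS}
\sum_{l=0}^L\mathcal H(\eta_l\e)=\mathcal H(\e)+t^2\sum_{l=0}^L\|\e\nabla\eta_l\|_{L^2}^2 .
\end{equation}
Let $l\ge1$ and $\tilde g_l=T_l^{-1}(\eta_l\e)\in H^1$. By the exponential decay of $Q$ and of the functions \eqref{list},
\[
|\mathcal P_l(\e)-\mathcal P_l(\eta_l\e)|+|P(g_l)-P(\tilde g_l)|^2\lesssim e^{-c/|t|}\|\e\|_{L^2}^2 .
\]
By \eqref{bq}, $\mathcal H(\eta_l\e)=\mathcal H_l(\eta_l\e)$. Hence \eqref{forms} and Lemma~\ref{le:W} give
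\[
\mathcal H(\eta_l\e)-\mathcal P_l(\eta_l\e)=\omega_l^2\langle\mathcal L\tilde g_l,\tilde g_l\rangle\ge c\mathcal H(\eta_l\e)-C|P(\tilde g_l)|^2 .
\]
We sum over $l$ and use \eqref{IMS}. This yields $\mathcal F\ge c\mathcal H(\e)-C\Pi-Ct^2\|\e\|_{L^2}^2$, and the lower bound follows from \eqref{equiv}.
\end{proof}

In the next two lemmas, $\e$ is a solution of \eqref{lin} with values in $H^\infty$. The derivatives of $g_l$ belong to $L^2$ only up to polynomial weights. They will always be paired with exponentially decaying functions, so the computations are justified. By \eqref{frame},
\begin{equation}\label{eq:g}
\partial_tg_l=-i\frac{\omega_l^2}{t^2}\mathcal Lg_l+T_l^{-1}h_l,\qquad h_l=i\big(f'(U)-f'(S_l)\big)\e .
\end{equation}

\begin{lemma}\label{le:F}
We have $|\frac d{dt}\mathcal F|\lesssim\beta(t)\|\e\|_t^2$.
\end{lemma}

\begin{proof}
We insert $\partial_t\e=i\Delta\e+\sum_lif'(S_l)\e+i\mathcal W\e$ in the derivative of $\mathcal H(\e)$:
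\begin{equation}\label{dH}
\frac d{dt}\mathcal H(\e)=\mathcal R+2\sum_l\mathcal H(\e,if'(S_l)\e)+2\mathcal H(\e,i\mathcal W\e),
\end{equation}
where $\mathcal R=2\langle J\e,i\nabla\e+iJ\Delta\e\rangle+2\langle q\e,i\Delta\e\rangle$. Since $\langle J\e,i\Delta J\e\rangle=0$,
\[
\mathcal R=2\big\langle J\e,i\nabla\e-i[\Delta,\mathbf b]\e\big\rangle-2\langle\e\nabla q,i\nabla\e\rangle .
\]
The commutator $[\Delta,\mathbf b]$ has order one and bounded coefficients. Thus
\[
|\mathcal R|\lesssim\|\e\|_t\|\e\|_{H^1}\lesssim|t|^{-1}\|\e\|_t^2 .
\]

Next, $\mathcal P_l(\e)=\omega_l^2\langle f'(Q)g_l,g_l\rangle$. By \eqref{eq:g}, the identity $\langle f'(Q)g_l,if'(Q)g_l\rangle=0$, and then \eqref{frame} and \eqref{forms},
\begin{equation}\label{dP}
\begin{aligned}
\frac d{dt}\mathcal P_l(\e)&=\frac{2\omega_l^4}{t^2}\big\langle if'(Q)g_l,(1-\Delta)g_l\big\rangle+2\mathcal P_l(\e,h_l)\\
&=2\mathcal H_l(\e,if'(S_l)\e)+2\mathcal P_l(\e,h_l).
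\end{aligned}
\end{equation}
Note that $h_l=i\mathcal W\e+\sum_{l'\ne l}if'(S_{l'})\e$. Subtracting \eqref{dP} from \eqref{dH}, we find
\begin{align*}
\frac d{dt}\mathcal F&=\mathcal R+2\sum_l(\mathcal H-\mathcal H_l)(\e,if'(S_l)\e)-2\sum_{l\ne l'}\mathcal P_l(\e,if'(S_{l'})\e)\\
&\quad+2\mathcal H(\e,i\mathcal W\e)-2\sum_l\mathcal P_l(\e,i\mathcal W\e).
\end{align*}
By \eqref{bq}, the integrands of $\mathcal H$ and $\mathcal H_l$ agree on $B(y_l,2r)$. Outside this ball,
\[
(1+|x|^2)\big(|f'(S_l)|+|\nabla f'(S_l)|\big)\lesssim e^{-c/|t|}.
\]
Hence the two sums on the first line are $O(e^{-c/|t|}\|\e\|_t^2)$. By \eqref{Wbound}, $\|\mathcal W\e\|_t\lesssim\beta(t)\|\e\|_t$. The second line is therefore $O(\beta(t)\|\e\|_t^2)$, by \eqref{equiv}.
\end{proof}

\begin{lemma}\label{le:Pi}
We have $|\frac d{dt}\Pi|\lesssim|t|^{-1}\Pi+\|\e\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Let $\phi$ be one of the functions \eqref{list}. By Proposition~\ref{pr:app}, $f'(U)-f'(S_l)$ is negligible on $B(y_l,r)$. It is also polynomially bounded, and $T_l\phi$ is $O(e^{-c/|t|})$ in $L^2$ outside that ball. Thus
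\[
|P(T_l^{-1}h_l)|\lesssim|t|^3\|\e\|_{L^2}.
\]
Let $Z_j=|t|^{-j}\mathbf N^jP(g_l)$, so that $Z_4=0$. By \eqref{eq:g} and \eqref{nilp},
\[
\frac d{dt}Z_j=\frac j{|t|}Z_j+\frac{\omega_l^2}{|t|}Z_{j+1}+O(\|\e\|_{L^2}),\qquad0\le j\le3 .
\]
We multiply by $Z_j$ and sum over $j$ and $l$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lin}]
Choose $t_2$ so that Lemma~\ref{le:coer} holds on $[t_2,0)$. By density, we may assume $\e(\tau)\in H^\infty$. The three lemmas give $|\frac d{dt}\mathcal G|\lesssim\beta\,\mathcal G$. By \eqref{glob1}, $\int_t^\tau\beta\lesssim\ell(\tau)\log\ell(\tau)$. Therefore
\[
t^2\|\e(t)\|_{H^1}^2\lesssim\mathcal G(t)\lesssim e^{C\ell(\tau)\log\ell(\tau)}|\tau|^{-6}\|\e(\tau)\|_{H^1}^2 .
\]
Since $|t|\ge|\tau|=e^{-\ell(\tau)}$, this is the case $m=1$.

Let $m\ge2$ and $|\alpha|=m-1$. Differentiating \eqref{lin}, we get
\[
\partial^\alpha\e(t)=\mathcal U(t,\tau)\partial^\alpha\e(\tau)-\int_t^\tau\mathcal U(t,t')\big(i[\partial^\alpha,f'(U)]\e\big)(t')\,dt' .
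\]
As $U$ is polynomially bounded, the commutator term has $H^1$ norm at most $|t'|^{-C_m}\|\e(t')\|_{H^{m-1}}$. The result follows by induction on $m$, because $\ell(t')\le\ell(\tau)$.
\end{proof}

\section{Proof of the main results}\label{S6}

\subsection{Construction of the exact solution}

\begin{proof}[Proof of Theorem~\ref{th3}]
By Proposition~\ref{pr:app}, there is $\delta>0$ such that
\[
\|\mathcal E(t)\|_{H^m}\le C_m\kappa(t)^2\quad\mbox{for all }m,\qquad\mbox{where }\kappa(t)=\exp\big(-\tfrac12\ell^{1+\delta}\big).
\]
Let $\mathcal N(\e)=f(U+\e)-f(U)-f'(U)\e$. The function $u=U+\e$ solves \eqref{nls} whenever $\e$ is a fixed point of
\[
\Phi(\e)(t)=-\int_t^0\mathcal U(t,\tau)\big(i\mathcal E+i\mathcal N(\e)\big)(\tau)\,d\tau .
\]
Fix $m\ge2$, so that $H^m$ is an algebra, and let $\tau_m\in[t_2,0)$. Let $\mathcal B_m$ be the complete metric space of the functions $\e\in\mathcal C([\tau_m,0),H^m)$ with
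\[
\|\e\|_*:=\sup_{\tau_m\le t<0}\kappa(t)^{-1}\|\e(t)\|_{H^m}\le1 .
\]
The polynomial $\mathcal N$ is at least quadratic in $(\e,\bar\e)$, and $U$ is polynomially bounded. So, for $\e,\e'\in\mathcal B_m$,
\[
\|\mathcal N(\e)(\tau)-\mathcal N(\e')(\tau)\|_{H^m}\le|\tau|^{-C_m}\kappa(\tau)^2\|\e-\e'\|_* .
\]
We now use Proposition~\ref{pr:lin} and the inequality $\kappa(\tau)\le\kappa(t)$ for $t\le\tau<0$. They give $\|\Phi(0)\|_*\le\vartheta$ and $\|\Phi(\e)-\Phi(\e')\|_*\le\vartheta\|\e-\e'\|_*$, where
\[
\vartheta=\int_{\tau_m}^0\exp\Big(C_m\ell(\tau)\log\ell(\tau)-\tfrac12\ell(\tau)^{1+\delta}\Big)d\tau .
\]
The integrand is bounded, so $\vartheta\le\frac12$ for $|\tau_m|$ small. Then $\Phi$ has a unique fixed point in $\mathcal B_m$, and the same is true on any shorter interval.

By uniqueness in $\mathcal B_2$, the fixed points obtained for the various $m$ agree near $t=0$. Set $t_0=\tau_2$ and let $\e$ be the fixed point in $\mathcal B_2$. By persistence of regularity, $u=U+\e$ belongs to $\mathcal C([t_0,0),H^\infty)$, and $\e$ is negligible.

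On $B(x_k,r)$, the function $U-w_k=\sum_lS_l$ is negligible. On $B(y_l,r)$, the function $U-S_l$ is negligible by Proposition~\ref{pr:app}. This proves \eqref{th3a}. Outside any neighborhood of the points, Theorem~\ref{th2} shows that $U(t)$ converges in every $H^m$ to $v^*+\sum_k\zeta_k(w_k^*-v^*)=u^*$. The same then holds for $u(t)$.
\end{proof}

\subsection{Choice of the bubbles and of the profile}

\begin{proof}[Proof of Theorem~\ref{th1}]
From $Q=(1-\Delta)^{-1}f(Q)$ and \eqref{prod2}, we get $\|Q\|_{H^{n+2}}\le C^{n+1}\|Q\|_{H^{n+1}}$. Hence $Q\in\A(\R^d)$.

Since $E(Q)=0$, the datum $(1+\eta)Q$ has negative energy and mass below $M(Q)+\alpha^*$ when $\eta>0$ is small. After a translation in time, the corresponding solution $w$ satisfies \eqref{loglog}, \eqref{profile} and \eqref{HR}. It is therefore admissible. Let $w_k$ be the translate of $w$ which blows up at $x_k$. Its limit in Theorem~\ref{th2} is the profile $w_k^*\in L^2$ of \eqref{profile}. Let $S_l$ have parameters $(\omega_l,0,y_l)$.

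Choose $r_0>0$ so small that the balls of radius $2r_0$ around the $K+L$ points are disjoint, and that
\[
u_1^*=\sum_k\big(1-\chi_{r_0,2r_0}(\cdot-x_k)\big)w_k^*
\]
satisfies $M(u_1^*)<M-(K+L)M(Q)$. Take a nonzero $g\in\A(\R^d)$ supported outside these balls. Choose $c>0$ such that $u^*=u_1^*+cg$ has mass $M-(K+L)M(Q)$.

Let $u$ be given by Theorem~\ref{th3}. The limit \eqref{th1a} follows from \eqref{th3a}, \eqref{loglog} and \eqref{HR}. The limit \eqref{th1b} follows from \eqref{th3a} and \eqref{def:S}. Next, \eqref{th3a}, \eqref{profile} and the $L^2$ convergence of $u(t)$ away from the points give \eqref{th1c}, with no loss of mass at infinity. By conservation of mass, $M(u)=(K+L)M(Q)+M(u^*)=M$.
\end{proof}

\appendix
\section{Product estimates}\label{app}

We prove Lemma~\ref{le:prod}. Let $u=\sum_{\mu\in2^{\mathbb Z}}u_\mu$ be a homogeneous Littlewood--Paley decomposition. For a multi-index $\gamma\ne0$, repeated use of the Bernstein inequalities gives
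\begin{gather*}
\|\partial^\gamma u_\mu\|_{L^2}\le(C\mu)^{|\gamma|}\|u_\mu\|_{L^2},\\
\|\partial^\gamma u_\mu\|_{L^\infty}\le(C\mu)^{|\gamma|}\min\big(\|u\|_{L^\infty},\ \mu^{-\frac12}\|\nabla u\|_{L^{2d}}\big).
\end{gather*}
Since $|\gamma|\ge1$, summing geometric series yields
\begin{equation}\label{low}
\sum_{\mu'\le\mu}\|\partial^\gamma u_{\mu'}\|_{L^\infty}\le(C\mu)^{|\gamma|}\min\big(\|u\|_{L^\infty},\ \mu^{-\frac12}\|\nabla u\|_{L^{2d}}\big).
\end{equation}

Let $|\alpha|=n\ge1$. The function $f(u)$ is a product of $p$ factors equal to $u$ or $\bar u$. So $\partial^\alpha f(u)$ is a sum of $p^n$ products, in each of which the $n$ derivatives are distributed among the factors. The $p$ products in which one factor receives all the derivatives add up to $f'(u)\partial^\alpha u$.

Any other product has at least two differentiated factors. We bound the undifferentiated factors by $\|u\|_{L^\infty}$ and decompose the others dyadically. There are at most $p$ choices for the factor with the highest frequency $\mu$, and we estimate it in $L^2$. For one other differentiated factor, we use the second bound in \eqref{low}. For the remaining ones, we use the first bound. The $L^2$ norm of the product is thus at most
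\[
C^n\|u\|_{L^\infty}^{p-2}\|\nabla u\|_{L^{2d}}\sum_\mu\mu^{n-\frac12}\|u_\mu\|_{L^2}.
\]
For $\mu\le R$, we use $\|u_\mu\|_{L^2}\lesssim\|u\|_{L^2}$. For $\mu>R$, we use $\mu^n\|u_\mu\|_{L^2}\le C^nX_n(u)$. This proves \eqref{prod1}.

If we use only the first bound in \eqref{low}, the argument applies to all $p^n$ products and gives
\[
\|\partial^\alpha f(u)\|_{L^2}\le C^n\|u\|_{L^\infty}^{p-1}\sum_\mu\mu^n\|u_\mu\|_{L^2}\le C^{n+1}\|u\|_{L^\infty}^{p-1}\|u\|_{H^{n+1}} .
\]
Together with $\|f(u)\|_{L^2}\le\|u\|_{L^\infty}^{p-1}\|u\|_{L^2}$, this implies \eqref{prod2}. \qed

\end{document}
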